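\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{corollary}{Corollary}
\newcommand{\N}{\mathcal{N}_s}

\begin{document}

\title{A short proof for the generalized Tur\'an number\\ of linear forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a linear forest with at least two components, none of order $1$ or $3$. Zhu and Chen determined $ex(n,K_s,F)$, the largest number of copies of $K_s$ in an $F$-free graph of order $n$, when $n$ exceeds an explicit bound. Their proof classifies the $F$-free graphs of large minimum degree. We give a short proof that avoids this classification and quotes only Dirac's bound on the order of a longest path. It also extends the theorem to all $n\ge 4\binom{|F|-1}{s}+\delta_F$, where $\delta_F+1$ is the matching number of $F$.
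\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $|G|$ for the order of a graph $G$, $\delta(G)$ for its minimum degree, and $\N(G)$ for the number of copies of $K_s$ in it. The symbols $P_m$, $K_m$ and $E_m$ stand for the path, the complete graph and the edgeless graph of order $m$. Disjoint union is denoted by $G\cup H$, join by $G+H$, and the disjoint union of $t$ copies of $G$ by $tG$.

Throughout the paper, $F=P_{\ell_1}\cup\cdots\cup P_{\ell_k}$ is a linear forest with $k\ge2$, $\ell_1\ge\cdots\ge\ell_k\ge2$ and $\ell_i\ne3$ for all $i$. Put
$$\delta_F=\sum_{i=1}^k\lfloor \ell_i/2\rfloor-1.$$
Let $G_F(n)$ be $K_{\delta_F}+E_{n-\delta_F}$ if some $\ell_i$ is even, and $K_{\delta_F}+(E_{n-\delta_F-2}\cup K_2)$ otherwise. A copy of $P_{\ell_i}$ in $G_F(n)$ needs at least $\lfloor\ell_i/2\rfloor$ vertices of $K_{\delta_F}$, so $G_F(n)$ is $F$-free. We call $F$ \emph{exceptional} if $F=2P_\ell$ with $\ell$ odd. In that case $\ell=\delta_F+2\ge5$.

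The Tur\'an number $ex(n,H)$ is the largest size of an $H$-free graph of order $n$. Its study for linear forests begins with the following theorem.

\begin{Theorem}[Erd\H{o}s and Gallai \cite{EG}]\label{EG}
For $\ell\ge2$, we have $ex(n,P_\ell)\le(\ell-2)n/2$.
\end{Theorem}

Bushaw and Kettle \cite{BK} proved that $G_F(n)$ is extremal for large $n$ when the components of $F$ have equal orders. Lidick\'y, Liu and Palmer \cite{LLP} removed this restriction. Yuan and Zhang \cite{YZ} treated all $n$ when at most one component has odd order.

Following Alon and Shikhelman \cite{AS}, let $ex(n,K_s,H)$ be the maximum of $\N(G)$ over the $H$-free graphs $G$ of order $n$. The case $s=1$ is trivial, and we assume $s\ge2$. Luo \cite{Luo} extended Theorem \ref{EG} to this function. Exact results are known for even linear forests \cite{CYYZ} and for $kP_3$ \cite{WY}. For general $F$, Zhu and Chen proved the following.

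\begin{Theorem}[Zhu and Chen \cite{ZC}]\label{ZC}
Let $2\le s\le\delta_F+1$ and
$$n\ge \frac{5\binom{|F|-1}{s}^2}{(|F|-1)\binom{\delta_F}{s-1}}+\delta_F.$$
If $F$ is not exceptional, then
$$ex(n,K_s,F)=\max\{\N(G_F(n)),\ ex(n,K_s,P_{\ell_1})\}.$$
If $F=2P_\ell$ is exceptional, then
$$ex(n,K_s,F)=\begin{cases}\N(G_F(n)),& s\le\delta_F,\\[1mm]
\lfloor\frac{n-1}{\ell-1}\rfloor\ell+\mu,& s=\delta_F+1,\end{cases}$$
where $\mu=1$ if $n-1\equiv\ell-2\pmod{\ell-1}$, and $\mu=0$ otherwise.
\end{Theorem}

Their proof goes through a classification of the large connected $F$-free graphs with minimum degree at least $\delta_F$; see also Chen and Zhang \cite{CZ} for forests with at most two odd components. The classification relies on long-path theorems of Saito \cite{Saito} and of Chen, Tian and Wei \cite{CTW}. It also requires an analysis of end blocks, and separate arguments for $kP_5$ and for eleven small forests. We prove the following stronger form of Theorem \ref{ZC} without these tools.

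\begin{Theorem}\label{main}
Let $2\le s\le\delta_F+1$. The formulas of Theorem \ref{ZC} hold for all
$$n\ge4\binom{|F|-1}{s}+\delta_F.$$
Moreover, unless $F$ is exceptional and $s=\delta_F+1$, every extremal graph is $G_F(n)$ or is $P_{\ell_1}$-free.
\end{Theorem}

Theorem \ref{main} contains Theorem \ref{ZC}. Indeed, $|F|-2\ge2\delta_F$ gives
$$\binom{|F|-1}{s}\ge\frac{|F|-1}{s}\binom{2\delta_F}{s-1}\ge\frac{2^{s-1}}{s}(|F|-1)\binom{\delta_F}{s-1},$$
so the bound on $n$ in Theorem \ref{ZC} is at least $5\binom{|F|-1}{s}+\delta_F$.

The constant $4$ cannot in general be replaced by a constant less than $1$. For $F=kP_\ell$ with $\ell$ even and $s=\delta_F+1$, the formula gives $n-\delta_F$, while $K_{|F|-1}\cup E_{n-|F|+1}$ is $F$-free and has $\binom{|F|-1}{s}$ copies of $K_s$.

For $s=2$, Theorem \ref{EG} gives $ex(n,P_{\ell_1})\le(\delta_F-\frac12)n$, since $\ell_1\le2\delta_F+1$. This is less than the size of $G_F(n)$ by (\ref{glow}) below, so we obtain the following.

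\begin{corollary}
If $n\ge2(|F|-1)(|F|-2)+\delta_F$, then $G_F(n)$ is the only extremal graph for $ex(n,F)$.
\end{corollary}

Like Zhu and Chen, we start by repeatedly deleting vertices of degree less than $\delta_F$, a method that goes back at least to Kopylov \cite{Kop}. The simplification comes from one more rule: \emph{we also delete any two adjacent vertices of degree $\delta_F$}. Such a pair meets fewer copies of $K_s$ than two vertices of degree $\delta_F$ in $G_F(n)$, so the rule is affordable. It disposes of the graphs $K_1+tK_{\delta_F}$ and, for $F=3P_5$, $K_2+tK_4$, which occur as exceptions in \cite{ZC}.

Accordingly, call a nonempty graph $H$ \emph{reduced} if $\delta(H)\ge\delta_F$ and no two vertices of degree $\delta_F$ are adjacent. Let $T_\ell$ be the tree formed by three paths of order $\ell$ that share one end, the \emph{centre}, and are otherwise disjoint. The next statement is all the structure that we need.

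\begin{Theorem}\label{structure}
Let $H$ be a reduced $F$-free graph containing $P_{2\delta_F+1}$. Then either $F=2P_\ell$ is exceptional and $T_\ell\subseteq H$, or both of the following hold.
\begin{enumerate}[\rm(i)]
\item At most $|F|-1$ vertices of $H$ have degree greater than $\delta_F$.
\item If $|H|>(|F|-1)^2$, then $H\subseteq G_F(|H|)$.
\end{enumerate}
\end{Theorem}

Section 2 contains the embedding lemmas. Theorem \ref{structure} is proved in Section 3, and Theorem \ref{main} in Section 4.

\section{Preliminaries}

From now on let $d=\delta_F$, $f=|F|$ and $a_i=\lfloor\ell_i/2\rfloor$, so that $a_1+\cdots+a_k=d+1$. Let $\omega$ be the number of odd $\ell_i$. Each odd $\ell_i$ has $a_i\ge2$, and hence
\begin{equation}\label{basic}
f=2d+2+\omega,\qquad 2\omega\le d+1.
\end{equation}
The following lemma is the only result that we quote in proving Theorems \ref{main} and \ref{structure}.

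\begin{Lemma}[Dirac \cite{Dirac}]\label{dirac}
Every connected graph $G$ contains a path of order $\min\{|G|,2\delta(G)+1\}$.
\end{Lemma}

The next statement appears in \cite{ZC}, where it is derived from a case analysis. Greedy packing gives it directly.

\begin{Lemma}\label{pack}
Let $b=d+2$ if $F$ is exceptional, and $b=d+1$ otherwise. Then $F\subseteq P_{2d+1}\cup P_b$.
\end{Lemma}

\begin{proof}
We have $\ell_2\le2a_2+1\le a_1+a_2+1\le d+2$, with equality throughout only if $F$ is exceptional. Hence $\ell_2\le b$. Take the largest $j\le k$ with $\sigma=\ell_2+\cdots+\ell_j\le b$, and place $P_{\ell_2},\dots,P_{\ell_j}$ in $P_b$. If $j=k$, only $P_{\ell_1}$ remains, and $\ell_1\le2a_1+1\le2d+1$. If $j<k$, then $2\sigma\ge\sigma+\ell_{j+1}>b\ge2\omega$. The remaining components then have total order $f-\sigma\le f-\omega-1=2d+1$.
\end{proof}

The following lemma is in the spirit of the path-factor theorems in \cite{CTW,EO,Joh}. Cutting components from the front of a long path is also a step in \cite{ZC}.

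\begin{Lemma}\label{cut}
Let $P$ be a longest path of an $F$-free graph. Let $Z$ be an independent set of vertices outside $P$, each with at least $d+1$ neighbors on $P$. Then $|P|+|Z|<f$.
\end{Lemma}

\begin{proof}
Suppose $|P|+|Z|\ge f$. We cut $P_{\ell_1},\dots,P_{\ell_k}$ in turn from the front of $P$, updating $P$ and $Z$ so that the following hold before step $i$:
\begin{enumerate}[(a)]
\item $|P|+|Z|\ge\ell_i+\cdots+\ell_k$;
\item each $z\in Z$ has at least $a_i+\cdots+a_k$ neighbors on $P$, no two of them are consecutive, and none is the last vertex of $P$.
\end{enumerate}
For $i=1$, condition (b) holds because $P$ is a longest path.

At step $i$, if the first vertex of $P$ has a neighbor in $Z$, move one such neighbor from $Z$ to the front of $P$. Since $Z$ is independent, (a) and (b) persist, and the first vertex of $P$ now has no neighbor in $Z$. If $Z$ is empty, then $P$ contains all the remaining components by (a). Otherwise $|P|\ge2a_i+1\ge\ell_i$ by (b), and the first $\ell_i$ vertices of $P$ include at most $a_i$ neighbors of each $z\in Z$. Cutting them off gives a copy of $P_{\ell_i}$ and establishes (a) and (b) for $i+1$. In the end we obtain $F$, a contradiction.
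\end{proof}

In \cite{BK,LLP}, a large common neighborhood is found by the pigeonhole principle, at an exponential cost. A longest alternating path finds one at a quadratic cost.

\begin{Lemma}\label{bip}
Let $W$ and $Y$ be disjoint vertex sets in an $F$-free graph $H$, with $|Y|>(f-2)|W|$. If every vertex of $Y$ has at least $d$ neighbors in $W$, then $K_{d,f-d}\subseteq H$.
\end{Lemma}

\begin{proof}
If a vertex of $W$ has at most $f-2$ neighbors in $Y$, discard it together with these neighbors. The hypotheses persist, and so $Y$ and $W$ stay nonempty. We may therefore assume that every vertex of $W$ has at least $f-1$ neighbors in $Y$. Choose a path $w_1y_1w_2\cdots y_{t-1}w_t$, with all $w_j\in W$ and all $y_j\in Y$, such that $t$ is maximum.

Suppose $t\ge d+1$. Then this path contains disjoint subpaths of orders $2a_1-1,\dots,2a_k-1$ with all ends in $W$. Extend the $i$th subpath to order $\ell_i$ by attaching an unused vertex of $Y$ at one or both of its ends. This is always possible, because only $f-d-1$ vertices of $Y$ are needed in total. We obtain $F$, a contradiction.

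Hence $t\le d$, and $w_t$ has at least $(f-1)-(t-1)\ge f-d$ neighbors in $Y$ outside the path. By the choice of $t$, each of them has all its neighbors in $W$ among $w_1,\dots,w_t$. Thus $t=d$, and each of them is adjacent to all of $w_1,\dots,w_d$.
\end{proof}

The last lemma follows the closing argument of Lidick\'y, Liu and Palmer \cite{LLP}, a version of which is also used in \cite{ZC}.

\begin{Lemma}\label{finish}
If $H$ is a connected reduced $F$-free graph and $K_{d,f-d}\subseteq H$, then $H\subseteq G_F(|H|)$.
\end{Lemma}

\begin{proof}
Let $X$ and $Y$ be the parts of a copy of $K_{d,f-d}$, with $|X|=d$. We claim that
\begin{equation}\label{cheap}
\text{no copy of $P_{\ell_i}$ in $H$ has exactly $a_i-1$ vertices in $X$.}
\end{equation}
Such a copy would leave $\sum_{j\ne i}a_j$ vertices of $X$ and at least $f-d-(\ell_i-a_i+1)=\sum_{j\ne i}(\ell_j-a_j)$ vertices of $Y$. The other components of $F$ could then be embedded between these two sets, which proves (\ref{cheap}). Each path constructed below has only $\ell_i-a_i+1\le|Y|$ vertices outside $X$, so $Y$ is never exhausted.

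Let $q\in\{2,3\}$ have the parity of some $\ell_i$. Then no path of order $q$ in $H-X$ has an end with a neighbor in $X$. Otherwise we could continue it by $2(a_i-1)$ vertices, taken alternately from $X$ and $Y$, contrary to (\ref{cheap}). Since $H$ is connected, every component of $H-X$ has a vertex with a neighbor in $X$. So if some $\ell_i$ is even, then $H-X$ has no edge and we are done.

Now let all $\ell_i$ be odd, so that $a_1\ge2$ and $d\ge3$. Let $C$ be a component of $H-X$, and let $w$ be a vertex of $C$ with a neighbor in $X$. No $P_3$ in $C$ starts at $w$, so $C$ is a star with centre $w$. Each leaf has a neighbor in $X$, because $\delta(H)\ge3$. Hence no $P_3$ in $C$ starts at a leaf either, and $|C|\le2$.

Suppose that $H-X$ has two edges $uv$ and $u'v'$. As $H$ is reduced, we may assume that $v$ and $v'$ have degree at least $d+1$. They are then adjacent to all of $X$. This gives a path $uvx_1y_1\cdots y_{a_1-2}x_{a_1-1}v'u'$ of order $\ell_1$ with $x_j\in X$ and $y_j\in Y$, contrary to (\ref{cheap}). So $H-X$ has at most one edge.
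\end{proof}

\section{Reduced $F$-free graphs}

The point of this section is that no edge of a reduced graph avoids a longest path, apart from the alternative named in Theorem \ref{structure}. We show this by the classical method of shifting neighborhoods along the path.

\begin{proof}[Proof of Theorem \ref{structure}]
Let $P$ be a longest path of $H$, with a fixed direction. Then $2d+1\le|P|\le f-1$.

\medskip
\noindent{\bf Case 1.} $H-V(P)$ has an edge.
\medskip

Let $Q$ be a longest path of $H-V(P)$, and put $q=|Q|\ge2$. By Lemma \ref{pack}, $q<b\le d+2$. All neighbors of the two ends of $Q$ lie on $P$ or $Q$. If the ends are adjacent, then one of them has degree at least $d+1$. If they are not, then each has at most $q-2$ neighbors on $Q$. In both cases the sets of neighbors of the two ends on $P$ can be named $A$ and $B$ so that
\begin{equation}\label{AB}
|A|\ge d+2-q,\qquad |B|\ge d+1-q.
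\end{equation}
Since $P$ is a longest path, the following hold:
\begin{enumerate}[(a)]
\item $A\cup B$ avoids the first $q$ and the last $q$ vertices of $P$;
\item no two vertices of $A$ are consecutive on $P$;
\item if $u\in A$ and $w\in B$ are distinct, then at least $q$ vertices of $P$ lie strictly between them.
\end{enumerate}

If $q=d+1$, then $b=d+2$, so $F=2P_\ell$ is exceptional and $q=\ell-1$. By (\ref{AB}) there is a vertex $v\in A$. By (a), the path $Q$ and the two parts of $P-v$ yield a copy of $T_\ell$ with centre $v$, as required.

Suppose $q\le d$, so that $|A|\ge2$ and $|B|\ge1$. Choose distinct $u\in A$ and $w\in B$ as close as possible on $P$. Then no vertex of $A\cup B$ lies between them. Let $A^+$ and $A^{++}$ be the sets obtained by shifting $A$ one and two steps forward along $P$. By (b) and (c), the sets $B$, $A^+$ and $A^{++}$ are pairwise disjoint. By (a) and (c), they all avoid three further disjoint sets: the first $q$ vertices of $P$, the last $q-2$ vertices of $P$, and the last $q-2$ vertices strictly between $u$ and $w$. Therefore
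$$|P|\ge|B|+2|A|+3q-4\ge3d+1.$$
But $d\ge q\ge2$, so (\ref{basic}) gives $\omega\le\lfloor(d+1)/2\rfloor\le d-1$ and $f\le3d+1$. This contradicts $|P|\le f-1$.

\medskip
\noindent{\bf Case 2.} $H-V(P)$ has no edge.
\medskip

Let $Y=V(H)\setminus V(P)$. Every vertex of $Y$ has at least $d$ neighbors, all on $P$. In particular, $H$ is connected. Applying Lemma \ref{cut} to the vertices of $Y$ of degree greater than $d$ gives (i). If $|H|>(f-1)^2$, then $|Y|>(f-2)(f-1)\ge(f-2)|P|$. So Lemma \ref{bip}, with $W=V(P)$, and Lemma \ref{finish} give (ii).
\end{proof}

\section{Counting cliques}

Let $s$ and $n$ be as in Theorem \ref{main}. In this section a \emph{clique} means a copy of $K_s$. Put
$$c=\binom{d}{s-1}\ge1,\qquad M=\binom{f-1}{s},$$
so that $n\ge4M+d$. We use three elementary estimates:
\begin{equation}\label{est}
\binom{d-1}{s-1}\le c-1,\qquad M>cd,\qquad 2M\ge(f-1)(f-2).
\end{equation}
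The first follows from Pascal's identity. The second follows from $M\ge\binom{2d+1}{s}\ge(d+1)\binom{d}{s-1}$. The third holds because either $s=2$ or $3\le s\le d+1\le f-3$.

For $m\ge d+2$ we have $\N(G_F(m))=g(m)$, where
$$g(m)=c(m-d)+\binom ds+\varepsilon\binom d{s-2},$$
with $\varepsilon=1$ if all $\ell_i$ are odd and $\varepsilon=0$ otherwise. We use this formula to define $g(m)$ for all $m$. Since $n/2>M>cd$,
\begin{equation}\label{glow}
g(n)>\left(c-\tfrac12\right)n.
\end{equation}

Three claims deal with the graphs to which Theorem \ref{structure}(i) and (ii) do not apply. The proof of the first, including the device of an extra edge, is adapted from \cite{ZC}.

\begin{Claim}\label{small}
Let $G$ be an $F$-free graph with a reduced subgraph $H$ such that $H$ is $P_{2d+1}$-free and $\N(H)>2M$. Then $G$ is $P_{\ell_1}$-free.
\end{Claim}

\begin{proof}
By Lemma \ref{dirac}, every component of $H$ has a hamiltonian path, and hence has at most $2d$ vertices and at most $M$ cliques. So $H$ has at least three components. Each has at least $d+2$ vertices, since $H$ is reduced. Suppose that $G$ contains a path $R$ of order $\ell_1$.

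If $R$ meets two components of $H$, take a shortest subpath of $R$ joining two different components. It has no internal vertex in $H$. As $\delta(H)\ge d$, we can extend it greedily inside these two components to a path of order at least $2d+2$. A third component contains $P_{d+2}$, so $F\subseteq G$ by Lemma \ref{pack}, a contradiction.

Hence $R$ meets at most one component. Let $H'$ be the union of the components that it misses. Then $\N(H')>M$, so $|H'|\ge f$. Add to $H'$ an edge $e$ joining the hamiltonian paths of two of its components end to end. The new graph contains $P_f$ if $H'$ has exactly two components, and $P_{2d+1}\cup P_{d+2}$ otherwise. In both cases it contains a copy of $F$. At most one component of this copy uses $e$. Replacing that component by a subpath of $R$ gives $F\subseteq G$, a contradiction.
\end{proof}

\begin{Claim}\label{spider}
If a $2P_\ell$-free graph $G$ contains a copy of $T_\ell$ with centre $v$, then $G-v$ is $P_\ell$-free.
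\end{Claim}

\begin{proof}
Call the three components of $T_\ell-v$ the legs. Each leg forms a $P_\ell$ together with $v$, so every $P_\ell$ in $G-v$ meets all three legs. Given such a path, take a shortest subpath joining two different legs. It has no internal vertex on any leg. Extend it along each of these two legs towards the farther end of that leg. The resulting path has at least $\ell/2$ vertices on each of the two legs, and it avoids $v$ and the third leg. This contradicts the first observation.
\end{proof}

\begin{Claim}\label{apex}
Let $F=2P_\ell$ be exceptional, and let $G$ be a graph of order $n$ with a vertex $v$ such that $G-v$ is $P_\ell$-free. If $s\le d$, then $\N(G)<g(n)$. If $s=d+1$, then $\N(G)\le\lfloor\frac{n-1}{\ell-1}\rfloor\ell+\mu$.
\end{Claim}

\begin{proof}
Recall that $\ell=d+2$ and $d\ge3$. Repeatedly delete vertices other than $v$ whose current degree is less than $d$, and let $G'$ be the graph that remains. Each deletion destroys at most $c-1$ cliques, by (\ref{est}). All degrees in $G'-v$ are at least $d-1$, and $2(d-1)+1\ge\ell$. So by Lemma \ref{dirac}, every component of $G'-v$ has order $d$ or $d+1$. Every clique of $G'$ meets one of these components, and a component of order $j$ meets at most $\binom{j+1}{s}$ cliques.

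Let $s\le d$. Then $c\ge d\ge3$ and $s(d+2-s)\ge2d$. For $j\in\{d,d+1\}$ we get
$$\frac1j\binom{j+1}{s}\le\frac1{d+1}\binom{d+2}{s}=\frac{(d+2)c}{s(d+2-s)}\le\frac56c\le c-\frac12.$$
Hence $\N(G)\le(c-\frac12)n<g(n)$ by (\ref{glow}).

Let $s=d+1$. Then $c=1$, so the deletions destroy no clique. Write $n-1=t(d+1)+r$ with $0\le r\le d$. Suppose that $G'-v$ has $t-i$ components of order $d+1$ and $h$ components of order $d$. Then $i\ge0$, $hd\le i(d+1)+r$, and $\N(G)\le(t-i)\ell+h$. If $i=0$, then $h\le\lfloor r/d\rfloor=\mu$. If $i\ge1$, then $h\le2i+1\le i\ell$. In both cases $\N(G)\le t\ell+\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be an $F$-free graph of order $n$ with $\N(G)=ex(n,K_s,F)$. Since $G_F(n)$ is $F$-free, $\N(G)\ge g(n)$. We first show that one of the following holds:
\begin{enumerate}[(A)]
\item $G=G_F(n)$;
\item $G$ is $P_{\ell_1}$-free;
\item $F=2P_\ell$ is exceptional, and $G-v$ is $P_\ell$-free for some vertex $v$.
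\end{enumerate}

Starting from $G$, repeatedly delete either a vertex of degree less than $d$ or two adjacent vertices of degree $d$, with degrees taken in the current graph. By (\ref{est}), a step of the first kind destroys at most $c-1$ cliques. A step of the second kind destroys at most $c+(c-1)$, because the second vertex has degree $d-1$ once the first is gone. Thus at most $c-\frac12$ cliques are lost per deleted vertex. By (\ref{glow}), the process stops at a nonempty graph $H$. This graph is reduced, its order $m$ exceeds $d$, and
\begin{equation}\label{core}
\N(H)\ge g(n)-\left(c-\tfrac12\right)(n-m)=g(m)+\frac{n-m}2\ge c(m-d)+\frac{n-m}2.
\end{equation}
In particular $\N(H)>(n-d)/2\ge2M$, and so $m\ge f$.

If $H$ is $P_{2d+1}$-free, then (B) holds by Claim \ref{small}. If $F=2P_\ell$ is exceptional and $T_\ell\subseteq H$, then (C) holds by Claim \ref{spider}. Otherwise $H$ satisfies (i) and (ii) of Theorem \ref{structure}. By (i), there is a set of $y=m-(f-1)$ vertices of $H$, all of degree $d$. At most $cy$ cliques meet this set and at most $M$ avoid it, so $\N(H)\le M+cy$. Comparing this with (\ref{core}) gives
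$$M\ge c(f-1-d)+\frac{n-y-(f-1)}2>\frac{n-y}2,$$
where the last step uses $f-1>2d$. Hence $y>n-2M>2M\ge(f-1)(f-2)$, which means $m>(f-1)^2$. By (ii), $H\subseteq G_F(m)$, so $\N(H)\le g(m)$. Now (\ref{core}) forces $m=n$ and $\N(G)=g(n)$. Thus $G\subseteq G_F(n)$, and since every edge of $G_F(n)$ lies in a clique, (A) holds.

It remains to read off the formulas. If $F$ is not exceptional, then (A) or (B) holds. Since every $P_{\ell_1}$-free graph is $F$-free, we get $ex(n,K_s,F)=\max\{g(n),ex(n,K_s,P_{\ell_1})\}$.

Let $F=2P_\ell$ be exceptional. Then (B) implies (C), so (A) or (C) holds. If $s\le d$, Claim \ref{apex} rules out (C), and $G=G_F(n)$. Finally let $s=d+1$, and write $n-1=t(d+1)+r$ with $0\le r\le d$. The graph $K_1+(tK_{\ell-1}\cup K_r)$ has $t\ell+\mu$ cliques. It is $F$-free, because every $P_\ell$ in it uses the vertex of $K_1$. Hence $\N(G)\ge t\ell+\mu$. Since $n>2(f-1)(f-2)>(d+1)^2$, we have $t\ge d+1>r$, and so $t\ell=n-1-r+t\ge n=g(n)$. The upper bound $\N(G)\le t\ell+\mu$ therefore holds in case (A). In case (C) it is given by Claim \ref{apex}.
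\end{proof}

\end{document}
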